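# Double charmed meson production from a single parton, without a collinear cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $D^0D^0$ pairs of small invariant mass $M$ in proton-proton collisions. Calculations that include gluon fragmentation have so far regulated this region with the partonic cut $\hat s>4m_c^2$. We replace the cut by the fragmentation of one parton into two charm quarks. The $c\to cc$ pair fragmentation function is obtained in closed form at order $\alpha_s^2$, with exact dependence on $m_c/M$ and with the identical-quark interference. Leading logarithms are resummed for all parent partons. For $M\sim m_c\ll p_t$ the single-parton scattering cross section is then fixed by the inclusive charm spectrum. This gives a formula for $\sigma_{eff}$ that does not depend on how the spectrum is divided between $c\to D$ and $g\to D$. We show that the cut overestimates the leading logarithm of the $gg\to DD$ pole term by a factor 3, and that of the $cg\to DD$ term by a factor 2.

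## I. Introduction

Double-parton scattering (DPS) was predicted to dominate the production of two $c\bar c$ pairs at the LHC [1], and the LHCb Collaboration observed same-sign pairs of charmed mesons [2]. The tree-level single-parton scattering (SPS) process $gg\to c\bar cc\bar c$ was computed numerically and found to be small [3].

Maciuła, Saleev, Shipilova and Szczurek [4] then included gluon fragmentation. They found a sizeable SPS term $gg\to DD$ and needed $\sigma_{eff}\geq30$ mb instead of the usual 15 mb. Their SPS distribution rises at small azimuthal angle because of a pole in the digluon amplitude, which they regulated by $\hat s>4m_c^2$. They cautioned that the charm mass was missing from the evolution, and that SPS could spoil a direct extraction of $\sigma_{eff}$.

Helenius and Paukkunen [5] went to next-to-leading order. They kept the same cut as a proxy for a massive calculation and noted that dihadron fragmentation functions (FFs) were needed. Recently Alimov and Saleev [6] pointed to the double counting and the low-$p_t$ problems of gluon fragmentation, returned to the massive tree-level process, and fitted $\sigma_{eff}=11.5$ mb. For two nearby mesons one thus has either exact masses without resummed fragmentation logarithms, or resummation with an arbitrary cut.

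In this paper we obtain both the mass dependence and the resummation in this region. Two charm quarks in one jet require the creation of an extra $c\bar c$ pair, so their distribution is calculable. Our main results are the closed form (2.11)–(2.15) and the cross section (2.22).

We build on the following work. The idea of a perturbative heavy-quark FF is that of Mele and Nason [7]. The unintegrated triple-collinear kernel is known for massless [8] and massive [9] quarks, and we rederive it in a form suited to integration. Fragmentation into two heavy constituents of equal velocity is known from quarkonium [10] and diquark [11] production. The resummation uses jet calculus [12] and the evolution of dihadron FFs at fixed mass [13]. Dihadron FFs for quarkonium pairs and heavy-light pairs were considered in Refs. [14,15]. To our knowledge, the $c\to cc$ function at arbitrary pair mass has not been computed before.

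## II. Theoretical formalism

### A. DPS and SPS cross sections

We write $m=m_c$, $\bar\alpha=\alpha_s/2\pi$ and $d\Gamma=dy\,d^2p_t$. We assume collinear factorization of the final state at leading power, and the pocket formula for DPS. At leading power in $\Lambda_{QCD}/m$ a charm quark becomes a $D^0$ of the same velocity with a fixed probability $f_D$. It is therefore enough to work with quarks.

Let $\hat\Sigma_i(p;\mu)$ be the spectrum $d\sigma/d\Gamma$ of partons $i$ at the scale $\mu\sim p_t$. Let $E_{ij}(x;\mu,\mu_0)$ be the leading-order timelike DGLAP evolution kernel for $i\to j$. At leading-logarithmic (LL) accuracy the inclusive charm spectrum is

$$
\Sigma(p)=\sum_i\int\frac{dx}{x^2}\,\hat\Sigma_i(p/x;\mu)\,E_{ic}(x;\mu,2m).\tag{2.1}
$$

We count ordered pairs; unordered pairs carry an extra factor $1/2$. The $cc$, $gg$ and $gc$ DPS mechanisms of Ref. [4] are the terms of the product (see also Ref. [5])

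$$
\frac{d\sigma^{DPS}}{d\Gamma_1d\Gamma_2}=\frac{\Sigma(p_1)\Sigma(p_2)}{\sigma_{eff}}.\tag{2.2}
$$

Put $P=p_1+p_2$ and $M^2=P^2$. For $M\ll P_t$ the leading-power SPS term has both quarks coming from one parton. Let $z_1,z_2$ be their light-cone fractions with respect to a light-like vector $n$, and let $z=z_1+z_2$, $\zeta_i=z_i/z$. Denote by $\mathcal D_i(z_1,z_2,M^2;\mu)$ the density of pairs in a parton $i$.

Averaging over the azimuth of the pair around $P$, one has $d\Gamma_1d\Gamma_2=\pi\,d\zeta_1dM^2d\Gamma_P$. Also $dz_1dz_2=z\,dz\,d\zeta_1$ and $d\Gamma_{P/z}=d\Gamma_P/z^2$. Hence

$$
\frac{d\sigma^{SPS}}{d\Gamma_1d\Gamma_2}=\frac1\pi\sum_i\int\frac{dz}{z}\,\hat\Sigma_i(P/z;\mu)\,\mathcal D_i(z\zeta_1,z\zeta_2,M^2;\mu).\tag{2.3}
$$

At order $\alpha_s^2$ only $c\to c(p_1)c(p_2)\bar c(p_3)$ contributes. A gluon parent needs at least order $\alpha_s^3$, and a light quark or $\bar c$ needs $\alpha_s^4$. We call the order-$\alpha_s^2$ density $F$ and now compute it.

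### B. Squared amplitude

Let $Q=p_1+p_2+p_3$, $n\cdot Q=1$, $z_3=1-z$ and $\bar z_i=1-z_i$. Define

$$
a=(p_2+p_3)^2,\quad b=(p_1+p_3)^2,\quad\delta=M^2-4m^2,\quad V=Q^2-m^2=a+b+\delta .
$$

The vector $p_0=Q-Vn/2$ is on shell. Its scalar products are

$$
2p_0\!\cdot\!p_{1,2}=w_{1,2}+2m^2,\qquad 2p_0\!\cdot\!p_3=w_3-2m^2,
$$

with $w_1=\bar z_1V-a$, $w_2=\bar z_2V-b$ and $w_3=zV-\delta$.

In the gauge $n\cdot A=0$ the fragmenting field supplies the spinor $\not n u_0/2$, where $u_0=u(p_0)$. It satisfies $(\not Q+m)\not n u_0=2u_0$. The gluon of momentum $q=p_2+p_3$ has two gauge terms in its propagator. One vanishes by current conservation. The other cancels the quark propagator, because $\bar u_1\not q(\not Q+m)=V\bar u_1$. Up to a phase, the amplitude is therefore

$$
g_s^2\left[T^A_{10}T^A_{23}B_1-T^A_{20}T^A_{13}B_2\right],\qquad
B_1=\frac{G^{(1)}_{\mu\nu}}{aV}(\bar u_1\gamma^\mu u_0)(\bar u_2\gamma^\nu v_3).\tag{2.4}
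$$

Here $G^{(i)}_{\mu\nu}=g_{\mu\nu}-\kappa_in_\mu n_\nu$ and $\kappa_i=V/(2\bar z_i)$. The term $B_2$ follows from $1\leftrightarrow2$, which also exchanges $a$ and $b$.

The colour factor is $C_FT_R=2/3$ for each square and $C_F(C_F-C_A/2)=-2/9$ for the interference. We write the averaged squared amplitude as

$$
\frac{4g_s^4}{V^2}\left[\frac23\left(\frac{N_1}{a^2}+\frac{N_2}{b^2}\right)-\frac29\frac{N_X}{ab}\right].\tag{2.5}
$$

The spin sum of $|B_1|^2$ involves the tensors $4(p_1^\mu p_0^\rho+p_0^\mu p_1^\rho-w_1g^{\mu\rho}/2)$ and $4(p_2^\nu p_3^\sigma+p_3^\nu p_2^\sigma-ag^{\nu\sigma}/2)$. Their contraction with $G^{(1)}_{\mu\nu}G^{(1)}_{\rho\sigma}$ is $8N_1$, with

$$
\begin{aligned}
N_1={}&\delta w_3+bw_2+4m^2(b-w_2)-8m^4+8\kappa_1^2z_1z_2z_3\\
&-2\kappa_1\big[z_3\delta+z_2b+z_1z_3w_2+z_1z_2w_3-2z_1a-2z_2z_3w_1+2m^2(z_3-z_2)(1+z_1)\big].
\end{aligned}
$$

Eliminating $b=V-a-\delta$ gives

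$$
N_1=-2\xi^2V^2-a^2-2\rho^2+e\,aV+(4\xi\rho+2m^2\bar z_1)V-2M^2a,\tag{2.6}
$$

where

$$
\xi=\frac{z_2}{\bar z_1},\qquad\rho=M^2-2m^2,\qquad e=\frac{(1+z_1)^2+(z_2-z_3)^2+4z_2}{2\bar z_1}.
$$

The interference is

$$
-4N_X={\rm Tr}\big[(\not p_1+m)\gamma^\mu(\not p_0+m)\gamma^\rho(\not p_2+m)\gamma^\nu(\not p_3-m)\gamma^\sigma\big]G^{(1)}_{\mu\nu}G^{(2)}_{\rho\sigma}.
$$

Put $S=b(z_2-z_1z_3)-a(z_1-z_2z_3)+z_3(z_1-z_2)V$. The four contractions of the trace are:

| Contraction | Value |
|---|---|
| $g_{\mu\nu}g_{\rho\sigma}$ | $-8(\delta w_3+4m^4)$ |
| $n_\mu n_\nu g_{\rho\sigma}$ | $-8S+16m^2(z_3-z_1z_2)$ |
| $g_{\mu\nu}n_\rho n_\sigma$ | $+8S+16m^2(z_3-z_1z_2)$ |
| $n_\mu n_\nu n_\rho n_\sigma$ | $32z_1z_2z_3$ |

Adding them with weights $1$, $-\kappa_1$, $-\kappa_2$ and $\kappa_1\kappa_2$, we find

$$
N_X=2\delta(V-\delta)+8m^4+V(h_1a+h_2b+h_3m^2)-h_0V^2,\tag{2.7}
$$

$$
h_0=\frac{z_3(1+z_3^2)}{\bar z_1\bar z_2},\quad
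h_1=\frac{1+z_3^2}{\bar z_1}-\frac{2z_1}{\bar z_2},\quad
h_2=h_1|_{1\leftrightarrow2},\quad
h_3=\frac{2(1+z_3)(z_3-z_1z_2)}{\bar z_1\bar z_2}.
$$

For $m=0$ these are the kernels of Ref. [8]. At the test point $z_1=0.2$, $z_2=0.3$, $(a,b,\delta)=(7,9,3)m^2$ they give $N_1=97.14375\,m^4$ and $N_X=54.8036\,m^4$. Equations (5.2) and (5.4) of Dhani, Rodrigo and Sborlini [9] give the same values.

### C. Integration over the antiquark

Choose the frame with $\vec p_{1\perp}=-\vec p_{2\perp}=\vec k$ and put $\vec p_{3\perp}=z_3\vec\ell$. Then $k^2=\zeta_1\zeta_2M^2-m^2$ and

$$
\begin{aligned}
a&=z_2z_3\left[(\vec\ell+\vec k/z_2)^2+\frac{m^2\bar z_1^2}{z_2^2z_3^2}\right],\qquad
b=z_1z_3\left[(\vec\ell-\vec k/z_1)^2+\frac{m^2\bar z_2^2}{z_1^2z_3^2}\right],\\
V&=zz_3\left[\ell^2+\frac{m^2z^2+z_3M^2}{z^2z_3^2}\right].
\end{aligned}\tag{2.8}
$$

The collinear phase space is

$$
\frac{z^2z_3^2\,dz_1dz_2\,d^2k\,d^2\ell}{(16\pi^3)^2z_1z_2z_3},\qquad d^2k=\pi\zeta_1\zeta_2\,dM^2 .
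$$

With $\langle f\rangle=z_3\int d^2\ell\,f/\pi$ we obtain

$$
F=\bar\alpha^2\left\langle\frac{2N_1}{3a^2V^2}+\frac{2N_2}{3b^2V^2}-\frac{2N_X}{9abV^2}\right\rangle.\tag{2.9}
$$

The denominators (2.8) are strictly positive and the integrand falls at least as $\ell^{-4}$. Thus $F$ is finite down to $M=2m$ and needs no regulator.

At fixed $M$ the relation $V-a-b=\delta$ reduces every term with three denominators to terms with two. These follow from one Feynman-parameter integral,

$$
f=\int\frac{d^2\ell}{\pi}\frac1{[(\vec\ell-\vec c)^2+A][\ell^2+B]}=\frac1{\sqrt\lambda}\ln\frac{\Omega+\sqrt\lambda}{\Omega-\sqrt\lambda},\tag{2.10}
$$

where $\Omega=A+B+c^2$ and $\lambda=\Omega^2-4AB$. Squared denominators are generated by

$$
-\partial_Af=\frac{(\Omega-2B)f+(\Omega-2A)/A}{\lambda},\qquad
\partial_A\partial_Bf=\frac{1/A+1/B-2f}{\lambda}+\frac{6c^2(\Omega f-2)}{\lambda^2},
$$

and by the first formula with $A\leftrightarrow B$.

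In the definitions that follow we use units $M=1$. Let $r=m^2/M^2$ and $\beta=\sqrt{1-4r}$, so that $\rho=1-2r$ and $\delta=\beta^2$. Let also

$$
R=rz^2+z_3,\quad\tau=z_1z_2-rz^2,\quad\eta=z_2-2rz,\quad\chi=z_1z_3-z_2+2rz^2,\quad Y^2=4r\bar z_1\bar z_2+z_3^2\beta^2 .
$$

The physical region is $\tau\ge0$. From Eq. (2.8) we read off

$$
(a,V):\ \ \Omega=\frac{\bar z_1(2rz+z_3)}{zz_2z_3^2},\ \ \sqrt\lambda=\frac{\bar z_1\beta}{zz_2z_3};\qquad
(a,b):\ \ \Omega=\frac{2r\bar z_1\bar z_2+z_3^2\beta^2}{z_1z_2z_3^2},\ \ \sqrt\lambda=\frac{\beta Y}{z_1z_2z_3}.
$$

The pair $(b,V)$ gives the same logarithm as $(a,V)$. Only two logarithms therefore occur:

$$
\mathcal L=\frac1\beta\ln\frac{(1+\beta)(2-z-z\beta)}{(1-\beta)(2-z+z\beta)},\qquad
J_0=\Big\langle\frac1{ab}\Big\rangle=\frac2{\beta Y}\ln\frac{Y+z_3\beta}{Y-z_3\beta}.\tag{2.11}
$$

The integrals $I_{jk}=\langle a^{-j}V^{-k}\rangle$ are

$$
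\begin{aligned}
&I_{20}=\frac{z_3}{r\bar z_1^2},\quad I_{02}=\frac{z_3}R,\quad I_{11}=\frac{\mathcal L}{\bar z_1},\quad
I_{21}=\frac{\chi\mathcal L+z_3\eta/r}{\bar z_1^3\beta^2},\quad
I_{12}=\frac{\eta\mathcal L+z_3\chi/R}{\bar z_1^2\beta^2},\\
&I_{22}=\frac1{\bar z_1^2\beta^2}\left[\frac{z_2^2z_3}{r\bar z_1^2}+\frac{z^2z_3}R-\frac{2zz_2\mathcal L}{\bar z_1}+\frac{6\tau\,[(2rz+z_3)\mathcal L-2z_3]}{\bar z_1^2\beta^2}\right].
\end{aligned}\tag{2.12}
$$

Let a prime denote $1\leftrightarrow2$. Partial fractions give

$$
J_1=\Big\langle\frac1{abV}\Big\rangle=\frac{J_0-I_{11}-I'_{11}}{\beta^2},\qquad
J_2=\Big\langle\frac1{abV^2}\Big\rangle=\frac{J_1-I_{12}-I'_{12}}{\beta^2}.\tag{2.13}
$$

Inserting Eqs. (2.6) and (2.7) into Eq. (2.9), we arrive at the pair fragmentation function

$$
\boxed{F(z_1,z_2,M^2)=\frac{\bar\alpha^2}{M^2}\left[\frac23(d+d')-\frac29X\right]}\tag{2.14}
$$

with

$$
\begin{aligned}
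d&=-2\xi^2I_{20}-I_{02}-2\rho^2I_{22}+eI_{11}+(4\xi\rho+2r\bar z_1)I_{21}-2I_{12},\\
X&=h_2I_{11}+h_1I'_{11}-h_0J_0+(2\beta^2+rh_3)J_1+(8r^2-2\beta^4)J_2 .
\end{aligned}\tag{2.15}
$$

The poles at $\beta=0$ in Eqs. (2.12) and (2.13) are spurious.

### D. Two limits

**Threshold.** At $M=2m$ one has $z_1=z_2=z/2$ and $a=b=V/2$. Then

$$
\langle V^{-j}\rangle=\frac{V_0^{1-j}}{(j-1)z},\qquad V_0=\frac{m^2(2-z)^2}{zz_3}.
$$

This gives $d=\frac23(g_0+g_1)$ and $X=\frac43(g_0-g_1)$, where

$$
g_0=\frac{z_3^2(48+8z^2-8z^3+3z^4)}{(2-z)^6},\qquad
g_1=\frac{3z_3^2(16-32z+72z^2-32z^3+5z^4)}{(2-z)^6}.
$$

Consequently

$$
F\big|_{M=2m}=\frac{\alpha_s^2}{27\pi^2m^2}\,(2g_1+g_0).\tag{2.16}
$$

The functions $zg_0$ and $zg_1$ are, with a common normalization, the $c\to\eta_c$ and $c\to J/\psi$ FFs of Ref. [10]. Their weights $2:1$ in Eq. (2.16) are those required by Fermi statistics, which allows a spin-1 colour antitriplet and a spin-0 sextet. This checks the mass terms of both $d$ and $X$.

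**Large mass.** For $r\to0$ the $1/r$ terms in $d$ cancel, and the $\ln r$ terms in $X$ cancel. What remains is

$$
\begin{aligned}
d&\to\frac{(1+z_1^2)(z_2^2+z_3^2)}{\bar z_1^4}\ln\frac{z_3M^2}{m^2}+\frac{4z_2z_3(1+z_1)^2}{\bar z_1^4}-\frac{1+z_1^2}{\bar z_1^2},\\
X&\to\frac{2(1+z_3^2)}{\bar z_1\bar z_2}\ln\frac{\bar z_1\bar z_2}{z_3}+\frac{2(z_1z_3-z_2)}{\bar z_1^2}+\frac{2(z_2z_3-z_1)}{\bar z_2^2}.
\end{aligned}\tag{2.17}
$$

The coefficient of $\ln(M^2/m^2)$ in $M^2F/\bar\alpha^2$ is thus

$$
\Phi_c=\frac{P_{cc}(z_1)P_{gc}(z_2/\bar z_1)}{\bar z_1}+(1\leftrightarrow2),\tag{2.18}
$$

where $P_{ij}$ is the splitting function for $i\to j$. This is the expected sequence $c\to cg$, $g\to c$.

The interference supplies a further check. Integrating its limit at fixed $z_3=x$ gives

$$
\frac12\int_0^{1-x}\!dz_1\,X=\frac{2(1+x^2)}{1+x}\int_{x/(1+x)}^{1/(1+x)}\frac{dt}t\ln\frac{1-t}t+2(1+x)\ln x+4(1-x).
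$$

Multiplied by $C_F(C_F-C_A/2)$, this is exactly the two-loop non-singlet $q\to\bar q$ kernel of Ref. [16].

### E. Resummation

We use two published LL results. First, at fixed $M$ a dihadron FF obeys the homogeneous DGLAP equation for $\mu>M$ [13]:

$$
\mathcal D_i(z_1,z_2,M^2;\mu)=\sum_j\int\frac{dx}{x^2}E_{ij}(x;\mu,M)\,\mathcal D_j\Big(\frac{z_1}x,\frac{z_2}x,M^2;M\Big).\tag{2.19}
$$

Second, for $M\gg m$ the boundary value is one splitting followed by two independent fragmentations at the scale $M$ [12,13]:

$$
\mathcal K_j=\frac{\bar\alpha(M)}{M^2}\sum_{k,l}\int\frac{dx}{x(1-x)}\hat P_{j\to kl}(x)\,E_{kc}\Big(\frac{z_1}x;M,2m\Big)E_{lc}\Big(\frac{z_2}{1-x};M,2m\Big).\tag{2.20}
$$

Here $\hat P$ is the real splitting kernel, and the sum runs over ordered daughters.

The only term of order $\bar\alpha^2$ in Eq. (2.20) belongs to $j=c$ and equals $\bar\alpha^2\Phi_c\ln(M^2/4m^2)/M^2$. We replace it by the exact result. In the physical region $\tau\geq0$,

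$$
\mathcal D_j(z_1,z_2,M^2;M)=\mathcal K_j+\delta_{jc}\left[F-\frac{\bar\alpha^2}{M^2}\Phi_c\ln\frac{M^2}{4m^2}\right],\tag{2.21}
$$

with the coupling taken at the scale $M$.

For $M\gg m$ the bracket has no logarithm, by Eq. (2.17), so the LL result $\mathcal K_j$ is recovered. For $M\sim m$ the right-hand side is $\delta_{jc}F+O(\alpha_s^3)$. Equations (2.3), (2.19) and (2.21) are therefore LL accurate for all parent partons, from threshold up to $M\ll P_t$.

For $M\sim m$ the result simplifies. The kernel $E_{ic}(x;\mu,M)$ equals $E_{ic}(x;\mu,2m)$ at LL accuracy. Insert Eq. (2.19) into Eq. (2.3) and substitute $z\to xz$. The $x$ integral and the sum over $i$ then reproduce Eq. (2.1). Adding DPS, we obtain

$$
\boxed{\frac{d\sigma}{d\Gamma_1d\Gamma_2}=\frac{\Sigma(p_1)\Sigma(p_2)}{\sigma_{eff}}+\frac1\pi\int_0^1\frac{dz}z\,\Sigma(P/z)\,F(z\zeta_1,z\zeta_2,M^2)}\tag{2.22}
$$

The SPS term contains all orders $\alpha_s^2[\alpha_s\ln(P_t^2/m^2)]^k$ relative to Born charm production. This includes gluon fragmentation and flavour excitation. Its relative corrections are of order $\alpha_s$ and $M^2/P_t^2$. Parton densities and the separate $c\to D$ and $g\to D$ components enter only through $\Sigma$.

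## III. Application to the LHCb measurement

We first compare with the prescription of Refs. [4,5]. The collinear limit of their two-parton term is Eq. (2.20) with the cut $\hat s>4m^2$, but with the FFs taken at $\mu\sim p_t$ instead of $M$.

Let $L=\ln(\mu^2/4m^2)$ and $l=\ln(M^2/4m^2)$. For $M\sim m$ that prescription gives terms $\bar\alpha^2L$ for a charm parent and $\bar\alpha^3L^2$ for a gluon parent. Equations (2.14) and (2.19) give only $\bar\alpha^2$ and $\bar\alpha^3L$. In both channels the prescription has one logarithm too many.

The excess survives integration over $M$. For a gluon parent there are three contributions at order $\bar\alpha^3$:

$$
\begin{aligned}
\Phi_g&=\int\frac{dx}{x(1-x)}\hat P_{g\to gg}(x)P_{gc}\Big(\frac{z_1}x\Big)P_{gc}\Big(\frac{z_2}{1-x}\Big),\\
\Phi_A&=\int\frac{dx}{x^2}P_{gc}(x)\,\Phi_c\Big(\frac{z_1}x,\frac{z_2}x\Big),\\
\Phi_B&=\frac{P_{gc}(z_1)}{\bar z_1}\,[P_{\bar cg}\otimes P_{gc}]\Big(\frac{z_2}{\bar z_1}\Big)+(1\leftrightarrow2).
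\end{aligned}
$$

Expanding Eqs. (2.19) and (2.20), their weights in $M^2\mathcal D_g/\bar\alpha^3$ are $l^2$, $(L-l)l$ and $l^2/2$. The weight of $\Phi_c$ in $M^2\mathcal D_c/\bar\alpha^2$ is $l$. Integration over $0<l<L$ gives the leading logarithms

$$
\int dM^2\,\mathcal D_c=\frac{\bar\alpha^2L^2}2\Phi_c,\qquad
\int dM^2\,\mathcal D_g=\bar\alpha^3L^3\left[\frac{\Phi_g}3+\frac{\Phi_A+\Phi_B}6\right].\tag{3.1}
$$

The cut prescription gives $\bar\alpha^2L^2\Phi_c$ and $\bar\alpha^3L^3\Phi_g$. The digluon pole term of Ref. [4] is therefore too large by a factor 3 at this order, and the $cg$ term included in Ref. [5] by a factor 2. The channels $\Phi_A$ and $\Phi_B$ are absent from Ref. [4]. Changing the value of the cut by a fixed factor does not alter these leading logarithms.

Equation (2.22) also removes the double counting between gluon fragmentation and the $2\to4$ process in this region. In collinear factorization its order-$\alpha_s^4$ SPS term is obtained by replacing $\Sigma$ with the Born spectrum $\Sigma_B$. The usual additive matching [17] then reads

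$$
\frac{d\sigma^{SPS}}{d\Gamma_1d\Gamma_2}=\frac{d\sigma^{\rm tree}_{c\bar cc\bar c}}{d\Gamma_1d\Gamma_2}+\frac1\pi\int\frac{dz}z\,[\Sigma-\Sigma_B](P/z)\,F(z\zeta_1,z\zeta_2,M^2).\tag{3.2}
$$

For $M\sim m$ this is exact at order $\alpha_s^4$ and LL accurate at leading power.

Next we turn to $\sigma_{eff}$. Let $\sigma_W$ be the cross section for ordered $cc$ pairs in a window $W$ of small invariant mass. Equation (2.22) gives

$$
\sigma_{eff}=\frac{\int_Wd\Gamma_1d\Gamma_2\,\Sigma(p_1)\Sigma(p_2)}{\sigma_W-\frac1\pi\int_Wd\Gamma_1d\Gamma_2\int\frac{dz}z\,\Sigma(P/z)F}.\tag{3.3}
$$

Apart from $\alpha_s$, $m$ and $f_D$, every input is a measured spectrum. The two fragmentation scenarios of Ref. [4] must give the same value in Eq. (3.3), insofar as they describe the same single-meson data.

The window should be wide compared with $\Lambda_{QCD}$ and $\alpha_sm$ in relative momentum. Otherwise final-state interactions and quantum-statistical correlations matter. Over such a window $F$ varies moderately. For example, at $z_1=z_2=0.3$ one has $m^2F/\bar\alpha^2=0.467$ at $M^2=4m^2$ and $0.357$ at $M^2=8m^2$.

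The size of the subtraction can be found analytically at $p_1=p_2=p$. Suppose that $\Sigma(tp)\le t^{-N}\Sigma(p)$ for $t\ge2$ at fixed rapidity. Since $g_0$ and $g_1$ are non-negative, Eqs. (2.16) and (2.22) imply

$$
\frac{d\sigma^{SPS}}{d\sigma^{DPS}}\le\frac{\alpha_s^2\,c_N\,\sigma_{eff}}{m^2\,\Sigma(p)},\qquad
c_N=\frac{G_N}{27\pi^3\,2^N},\qquad G_N=\int_0^1dz\,z^{N-1}(2g_1+g_0),\tag{3.4}
$$

with equality for a pure power law. The integrals are elementary:

$$
G_4=\frac{266029}{60}-6396\ln2=0.4473,\qquad G_5=\frac{175009}{10}-25248\ln2=0.3200 .
$$

Thus $c_4=3.3\times10^{-5}$ and $c_5=1.2\times10^{-5}$.

As an illustration, take a power law that is flat in rapidity over the LHCb acceptance, $2<y<4$ and $3<p_t<12$ GeV. The DPS estimate in Table 1 of Ref. [2], with $f_D\approx0.55$, corresponds to $\sigma_c=\int\Sigma\,d\Gamma\approx0.22$ mb. Integrating both terms over $p$ replaces $\Sigma(p)$ in Eq. (3.4) by $\sigma_c/\mathcal A_N$, where

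$$
\mathcal A_N=\frac{(\int\Sigma\,d\Gamma)^2}{\int\Sigma^2d\Gamma},\qquad\mathcal A_4=149\ {\rm GeV}^2,\qquad\mathcal A_5=97\ {\rm GeV}^2 .
$$

With $\alpha_s=0.25$, $m=1.5$ GeV and $\sigma_{eff}=30$ mb, the ratio of SPS to DPS is about 2% for $N=4$ and 0.4% for $N=5$.

These numbers are only an indication. Power corrections are large at LHCb momenta: for $cc$ diquarks, fragmentation was found to dominate only above $p_t\approx35$ GeV [18]. A quantitative analysis there should use Eq. (3.2). In addition, the non-logarithmic order-$\alpha_s^3$ term of $\mathcal D_g$, although formally subleading, multiplies the large gluon spectrum.

## IV. Conclusions

We have calculated the distribution of two charm quarks produced by a single parton. The order-$\alpha_s^2$ function is given in closed form for any pair mass, including the exchange term. It reproduces the quarkonium fragmentation functions at threshold and the two-loop $q\to\bar q$ kernel at large mass.

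Together with Eqs. (2.19)–(2.21), it gives the SPS cross section for nearby same-sign mesons at LL accuracy, with no collinear cut and no new non-perturbative input. The cut used so far produces spurious logarithms. A small-angle enhancement calculated with it is therefore not a reliable measure of SPS.

At small pair mass both SPS and DPS are determined by the single-meson spectrum. This yields a determination of $\sigma_{eff}$, Eq. (3.3), in which SPS is subtracted and the choice of fragmentation scenario drops out. Our estimate suggests that the subtraction is small for most of the LHCb sample in this region.

We have not fitted the data and do not quote a new value of $\sigma_{eff}$. The back-to-back part of the SPS cross section is not changed by our analysis. The next step in accuracy requires the full order-$\alpha_s^3$ boundary condition, in particular the term from $g\to cc\bar c\bar c$.
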